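\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\oo}{\mathsf{o}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\gar}{\mathsf{gar}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\sz}{\mathsf{sz}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\menu}{\mathsf{menu}}
\newcommand{\Jmp}{\mathsf{jmp}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\sem}[1]{\llbracket#1\rrbracket}

\title{Computing Ordinal Ranks of Recursion Schemes, Order by Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

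\begin{document}
\maketitle

\begin{abstract}
We show how to compute the ordinals defined by higher-order recursion schemes.
The input is a scheme of any order, safe or not, and an MSO-definable relation in the tree that it generates.
Our algorithm returns the height of this relation in Cantor normal form, or reports that the relation is not well founded.
In particular, the order type of a well-ordered frontier is computable, so isomorphism of such frontiers is decidable.
This extends a theorem of Gelle and Iv\'an from order $1$ to all schemes.
The Cantor--Bendixson rank of the generated tree is computable as well.

The algorithm compares the ordinal with a threshold, and each of its steps lowers either the order of the scheme or the threshold.
The order is lowered by means of declarations, following the model-checking algorithm of Parys (2021).
The threshold is lowered by a new transformation, which divides the ordinal of a scheme by a constant, up to a polynomial error.
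\end{abstract}

\section{Introduction}

A recursion scheme is a simply typed program that generates an infinite tree.
By Ong's theorem~\cite{Ong}, the monadic second-order (MSO) theory of this tree is decidable.
We can therefore check whether a definable relation on its nodes is well founded, but the theorem does not say how high the relation is.
Several familiar invariants are heights of this kind.
One is the least ordinal that a ranking function needs in order to prove termination of a nondeterministic program.
Another is the order type of the \emph{frontier}, that is, of the leaves read from left to right.

Frontiers have received the most attention.
The ordinals obtained at order $0$ are those below $\omega^\omega$~\cite{Heilbrunner}, and at order $1$ those below $\omega^{\omega^\omega}$~\cite{BE-ord}.
Bloom and \'Esik~\cite{BE-lin} conjectured that higher orders climb towards $\varepsilon_0$, and Braud and Carayol~\cite{BC} proved this for \emph{safe} schemes,
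which generate fewer trees than arbitrary ones~\cite{Parys-collapse}.
These results tell us which ordinals occur, but not which ordinal a given scheme defines.
Bloom and \'Esik~\cite{BE-lin} asked whether isomorphism of order-$1$ frontiers is decidable.
Gelle and Iv\'an~\cite{GI} gave a positive answer for well-ordered frontiers, by computing their Cantor normal form.
We know of no published algorithm for higher orders.
The available tools reach only small thresholds.
Whether a rank is infinite is an instance of the diagonal problem~\cite{CPSW}, and nested unboundedness quantifiers~\cite{Parys-U} handle $\omega\cdot k$ for each fixed $k$.
The decidability result for cost automata~\cite{BCCP} assumes safety.
Nor can one hope to compare the generated trees themselves, because their equality is undecidable~\cite{XS}.

In this paper we solve the problem for all recursion schemes, and for all MSO-definable well-founded relations (Corollary~\ref{cor:main}).
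Everything is reduced to evaluating a scheme whose terminals are maximum and ordinal addition.
We then decide whether the value reaches a given ordinal $\lambda$, by recursion on $\lambda$ and on the order of the scheme.

The starting point is the order-reducing transformation of Parys~\cite{Parys-step,Parys-nonempty}.
It removes ground arguments by letting a player declare how they will be reached.
For parity games such a declaration comes from a finite set and can be challenged.
For us it is an ordinal, so we add it to the value of the argument instead.
This alone does not suffice, because returning from sums to single paths changes the value by anything between nothing and an exponential.
The main new ingredient is a \emph{division} theorem (Theorem~\ref{thm:division}), which lets us measure this change.
Its proof again uses declarations, and again proceeds one order at a time.

Several other ideas are borrowed.
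Related order reductions are due to Asada and Kobayashi~\cite{AK} and to Clemente et al.~\cite{CPSW}, who also pass from a tree to one of its paths.
Our treatment of ground variables captured in closures follows Kobayashi, Dal Lago, and Grellois~\cite{KDG}.
Annotating a scheme with values of a finite structure is a standard technique~\cite{Haddad},
and the visibility relation of Section~\ref{sec:division} is a variant of the views of game semantics~\cite{Ong}.
We prove all that we need about these constructions.
External results on schemes are used only in Appendix~\ref{app:ranks}.

\section{Preliminaries}\label{sec:prelim}

An ordinal is \emph{additive} if it has the form $\omega^\gamma$ with $\gamma\geq 1$, and \emph{multiplicative} if it has the form $\omega^{\omega^\gamma}$.
The ordinals below an additive ordinal are closed under sums, including natural sums.
Those below a multiplicative ordinal are also closed under products.
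Algorithms represent ordinals below $\varepsilon_0$ in Cantor normal form.

\paragraph{Recursion schemes.}
Types are built from the ground type $\oo$ using $\to$.
We put $\ord(\oo)=0$ and $\ord(\sigma\to\tau)=\max(\ord(\sigma)+1,\ord(\tau))$.
Terms are built from typed nonterminals and variables by application and by node constructors $a(K_1,\dots,K_k)$.
Here $a$ is a terminal of arity $k$, and the constructor term and all $K_i$ are ground.
A \emph{scheme} has finitely many nonterminals, each with one rule $X\,y_1\dots y_k\to R$ in which $R$ is ground, and it has a ground starting nonterminal.
No safety condition is imposed.

A closed term always comes with the rules of the nonterminals on which it depends.
It is an \emph{$m$-term} if these nonterminals have order at most $m$.
Its size includes their rules and types.
Terms from different schemes are combined by taking the union of the rules.
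When a tuple of terms is used as an argument, its members are passed one by one.

The only \emph{successor} of a closed ground term $X\,t_1\dots t_k$ is $R[t_1/y_1,\dots,t_k/y_k]$, and the successors of $a(t_1,\dots,t_k)$ are $t_1,\dots,t_k$.
Unfolding this relation from $t$ gives the \emph{reduction tree} of $t$, whose nodes carry closed ground terms.
Every node counts as its own descendant and ancestor.
The \emph{generated tree} is obtained by skipping the nonterminal nodes; an infinite chain of them leaves an undefined node, which is not in the frontier.

\paragraph{Values.}
Let $\VV$ be the complete chain consisting of $-\infty$, the countable ordinals, and $\infty$.
A sum is $-\infty$ if one of the summands is $-\infty$, and otherwise it is $\infty$ if one of them is $\infty$.
Addition is associative and monotone, and $x\mapsto c+x$ preserves all suprema.
A \emph{max-plus} term uses the terminals $\vee$, $+$, $\suc$, $0$, $1$, $\bot$,
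which denote maximum, addition, $x\mapsto x+1$, and the constants $0$, $1$, $-\infty$.
A \emph{unary} term uses only $\vee$, $\suc$, $0$, $\bot$.

Let $\Dd_\oo=\VV$, and let $\Dd_{\sigma\to\tau}$ consist of the monotone functions from $\Dd_\sigma$ to $\Dd_\tau$.
Nonterminals denote the least solution of their rules, which is reached by transfinite iteration.
The \emph{value} $\val(t)$ of a closed ground term is its denotation.
We use logical relations in the usual way: a relation that is closed under joins and is preserved by one round of the iteration holds for the least solution.

A \emph{supersolution} is a function $f$ into $\VV$, defined on closed ground terms or on the nodes of a reduction tree, such that
\[
	f(X\,\bar t)\geq f(R[\bar t/\bar y])\qquad\text{and}\qquad f(a(t_1,\dots,t_k))\geq a(f(t_1),\dots,f(t_k)).
\]

\begin{lemma}\label{lem:least}
	The function $\val$ is the least supersolution.
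\end{lemma}

\begin{proof}
	It satisfies both conditions with equality.
	Given a supersolution $f$ on terms, relate $d\in\VV$ to $t$ when $d\leq f(t)$.
	Relate a function $d$ to $t$ when $d\,e$ is related to $t\,u$ for all related $e,u$.
	This relation is closed under joins in $d$ and is preserved by the rules, so $\val\leq f$.
	A supersolution on nodes gives one on terms by taking minima, with $\min\emptyset=\infty$.
\end{proof}

We can now state our results.
The corollary is derived from the theorem in Appendix~\ref{app:ranks}.

\begin{theorem}\label{thm:main}
	The value of a closed ground max-plus term is $-\infty$, $\infty$, or an ordinal below $\varepsilon_0$, and it can be computed from the term.
\end{theorem}

\begin{corollary}\label{cor:main}
	Given a recursion scheme that generates a tree $T$, one can
	\begin{enumerate}
	\item	decide whether the frontier of $T$ is well ordered, and if so compute its order type;
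	\item	decide whether the relation defined in $T$ by a given MSO formula $\varphi(x,y)$ is well founded, and if so compute its height;
	\item	compute the Cantor--Bendixson rank of the space of infinite branches of $T$.
	\end{enumerate}
	In particular, it is decidable whether two well-ordered frontiers are isomorphic.
\end{corollary}

\paragraph{Labellings and translations.}
A \emph{labelling} assigns a label to every $m$-term over a fixed set of terminals, subject to two conditions.
First, the label of an application or of a constructor term is determined by the labels of its immediate subterms (and by the terminal).
Second, labels determine types, and the number of labels of type $\sigma$ is bounded by a computable function of $m$ and $\sigma$.
The labelling itself need not be computable.
A set of closed ground terms is \emph{finitary} if, for every $m$, membership of $m$-terms is determined by some labelling.

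A \emph{translation} consists of a labelling and a map from $m$-terms to tuples of closed terms.
The tuple of a compound term must be given by an expression in the tuples of its immediate subterms,
and this expression may depend only on their labels (and on the terminal).
The lengths and types of the tuples, and the order of their rules, must be computably bounded in terms of $m$ and the type.
Finitary sets are closed under Boolean operations.
They are also closed under preimages by translations: label a term by its own label together with the labels of its tuple.

\section{Transformation}\label{sec:transformation}

This section lowers the order of a unary term by one, at the price of introducing sums.

\begin{theorem}\label{thm:order}
	For every $m\geq0$ there is a computable translation from unary $(m+1)$-terms to max-plus $m$-terms that preserves the values of ground terms.
\end{theorem}

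\paragraph{Intuitions.}
Consider $K\,L$, where $K$ has type $\oo\to\oo$.
Only paths that end in a leaf $0$ contribute to the value, and we call these leaves the \emph{target}.
We declare in advance whether a path will pass through $L$.
If it will not, $L$ can be replaced by $\bot$.
If it will, we evaluate $K$ with its argument as the only target, and add the result to the value of $L$.
In both cases the argument disappears.
For example, the rule $F\,z\to z\vee F\,(\suc(z))$ essentially becomes $F_1\to 0\vee(1+F_1)$, of value $\omega$,
and $F\,(F\,0)$ becomes $(0+F_1)+F_1$.

When a new target is declared, the old one has to be switched off, also inside functions that have captured it.
For this reason every term carries a second copy of itself that has no target.

\paragraph{Formal definition.}
We may assume that $0$ does not occur in rules.
To ensure this, give every nonterminal a new first parameter of type $\oo$, use it in place of $0$, and replace $X$ by $X\,0$ in closed terms.
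The order stays at most $m+1$.

Write a type as $\sigma=\sigma_1\to\dots\to\sigma_k\to\oo^\ell\to\oo$ with $k=0$ or $\sigma_k\neq\oo$, and put $\gar(\sigma)=\ell$.
The last $\ell$ arguments are called \emph{trailing}, and they are numbered from the right.
Let
\[
	\sigma^\dag=(\sigma_1^\dag)^{2+\gar(\sigma_1)}\to\dots\to(\sigma_k^\dag)^{2+\gar(\sigma_k)}\to\oo.
\]
Then $\ord(\sigma^\dag)=\max(0,\ord(\sigma)-1)$.
A term $M$ of type $\sigma$ becomes a tuple $(M_\star,M_\bullet,M_1,\dots,M_\ell)$ of terms of type $\sigma^\dag$.
Its components aim at the current target, at nothing, and at the $i$-th trailing argument, respectively.
The clauses are as follows.
\begin{enumerate}
\item	A nonterminal $X$ becomes $(X_0,X_0,X_1,\dots,X_\ell)$, the constant $0$ becomes $(0,\bot)$, and $\bot$ becomes $(\bot,\bot)$.
\item	$(K\vee L)_d=K_d\vee L_d$ and $(\suc(K))_d=K_d+1$ for $d\in\{\star,\bullet\}$.
\item	If $K$ has type $\oo^{\ell+1}\to\oo$, then $(K\,L)_d=K_d\vee(L_d+K_{\ell+1})$ for $d\in\{\star,\bullet\}$, and $(K\,L)_i=K_i$ for $1\leq i\leq\ell$.
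\item	For other applications, $(K\,L)_\star=K_\star\,L_\star\,L_\bullet\,L_1\dots L_p$ and $(K\,L)_d=K_d\,L_\bullet\,L_\bullet\,L_1\dots L_p$ for $d\neq\star$,
	where $p$ is the number of trailing arguments of $L$.
\end{enumerate}
Consider a rule $X\,\bar y\,z_\ell\dots z_1\to R$ with trailing parameters $z_\ell,\dots,z_1$.
The nonterminals $X_0,\dots,X_\ell$ take a tuple $(y_\star,y_\bullet,y_1,\dots)$ of parameters for every $y$ in $\bar y$.
The body of each of them is $R_\star$, computed with the following tuples for the variables.
\begin{itemize}
\item	For $X_0$, every $y$ becomes $(y_\star,y_\bullet,y_1,\dots)$ and every $z_j$ becomes $(\bot,\bot)$.
\item	For $X_i$ with $i\geq1$, every $y$ becomes $(y_\bullet,y_\bullet,y_1,\dots)$, the variable $z_i$ becomes $(0,\bot)$, and every other $z_j$ becomes $(\bot,\bot)$.
\end{itemize}

\paragraph{Correctness.}
We prove that $\val(t)=\val(t_\star)$ for closed ground $t$, keeping track of several targets at once.
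A \emph{world} is a sequence $w=(w_1,\dots,w_q)$ over $\VV$.
A \emph{description} of type $\sigma$ in $w$ is a tuple $F=(F_{\star1},\dots,F_{\star q},F_\bullet,F_1,\dots,F_\ell)$ over $\Dd_{\sigma^\dag}$.
It is carried over to a longer world by taking $F_\bullet$ for the new $\star$-components.
Clauses 2--4, used for each $\star$-component separately, define constructors and an application $F\cdot G$ on descriptions.
These operations commute with lengthening the world.

If $\sigma=\oo^\ell\to\oo$, we say that $F$ \emph{describes} $d\in\Dd_\sigma$ in $w$ when $F_\bullet=-\infty$ and
\begin{equation}\label{eq:describe}
	d\,x_\ell\dots x_1=\max_p\,(w_p+F_{\star p})\ \vee\ \max_i\,(x_i+F_i)\qquad\text{for all }x_1,\dots,x_\ell\in\VV.
\end{equation}
For other types, $F$ describes $d$ in $w$ when, in every extension of $w$, the tuple $F\cdot G$ describes $d\,e$ whenever $G$ describes $e$.
This relation survives lengthening the world.
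It is closed under joins, because $x\mapsto c+x$ preserves them.
It is preserved by constructors and application; for Clause~3, substitute $\max_p(w_p+G_{\star p})$ for the first argument in~\eqref{eq:describe} and distribute.

We claim that $(X_0,\dots,X_0,X_1,\dots,X_\ell)$, with $q+1$ copies of $X_0$, describes $X$ in every world.
It suffices to check that one round of the iteration preserves this.
Take values of the parameters $\bar y$ with descriptions in $w$, and values $x_1,\dots,x_\ell$ of the trailing parameters.
Append $x_1,\dots,x_\ell$ to $w$, and describe $x_i$ by the tuple with $0$ at position $q+i$ and $-\infty$ elsewhere.
The clauses now yield a description $H$ of the value of $R$ in the longer world.
For $p\leq q$, the component $H_{\star p}$ is the body of $X_0$ with the $p$-th $\star$-components of the parameters substituted for the variables $y_\star$.
The component $H_\bullet=-\infty$ is the same body with the $\bullet$-components substituted instead.
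The component $H_{\star(q+i)}$ is the body of $X_i$.
Thus condition~\eqref{eq:describe} for $H$ is exactly the condition required of $X$.

Finally, in the world $(0)$ the tuple $(0,-\infty)$ describes the constant $0$.
Hence the tuple of $t$ describes $\val(t)$, and Theorem~\ref{thm:order} follows.

\section{Thresholds}\label{sec:thresholds}

An ordinal $\lambda$ is \emph{tame} if the set of unary ground terms with value at least $\lambda$ is both finitary and decidable.
We aim to show that all ordinals below $\varepsilon_0$ are tame.
This section collects the tools, and isolates the quantity that remains to be measured.

\begin{lemma}\label{lem:basic}
	The ordinals $0$ and $1$ are tame.
	If $\lambda$ is tame, then the set of max-plus ground terms with value at least $\lambda$ is finitary and decidable as well.
\end{lemma}

\begin{proof}
	The map $x\mapsto\min(x,1)$ preserves joins, and it respects all terminals if sums are truncated at $1$.
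	So $\min(\val(t),1)$ is the denotation of $t$ in the finite monotone model over $\{-\infty,0,1\}$.
	Denotations in this model form a computable labelling.

	For the second claim, replace $\oo$ by $\oo\to\oo$ and give every rule an additional parameter $k$.
	Implement the terminals by nonterminals that, applied to $k$, return $x\,k\vee y\,k$ for $x\vee y$, $y\,(x\,k)$ for $x+y$, $\suc(x\,k)$ for $\suc(x)$,
	and $k$, $\suc(k)$, $\bot$ for $0$, $1$, $\bot$.
	Relate $v\in\VV$ to the function $k\mapsto k+v$.
	This logical relation shows that the resulting unary term, applied to $0$, has the original value.
\end{proof}

\begin{lemma}\label{lem:relabel}
	Let $\lambda_1,\dots,\lambda_p$ be tame.
	Suppose that every terminal node is to be replaced by an expression built from terminals and from its children,
	which depends only on the terminal and on which of the thresholds $\lambda_i$ each child reaches.
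	There is a translation from $m$-terms to $m$-terms that performs this replacement in the reduction tree.
	Moreover, a term with the modified tree can be computed from the original term.
\end{lemma}

\begin{proof}
	Take a labelling $\ell$ that determines all the thresholds.
	Translate a term with $k$ arguments into a family indexed by $k$-tuples of labels, putting $(t\,u)_{\bar c}=t_{\ell(u)\bar c}\,(u_{\bar d})_{\bar d}$.
	The body of $X_{\bar c}$ is the translated body of $X$, where the parameters have labels $\bar c$.
	The labels of all subterms are then known, so constructors can be replaced as required.
	The translation commutes with substitution, hence it follows the reduction tree step by step.

	For the last claim we need a labelling only for terms over the given rules, and these terms have finitely many types.
	Some deterministic tree automaton with at most $B$ states provides one, for a computable $B$.
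	Two such automata that disagree do so on a term of height at most $B^2$.
	As the thresholds are decidable, a correct automaton can be found by exhaustive search.
\end{proof}

\paragraph{Large sets.}
A \emph{probe} gives a new meaning $\hat a$ to every terminal $a$, and fixes a constant $\kappa$.
In both probes that we use, $\hat\vee$ is maximum and all constants mean $-\infty$.
\begin{itemize}
\item	The \emph{height probe} applies to unary terms. It has $\widehat{\suc}(x)=x+1$ and $\kappa=0$.
\item	The \emph{counting probe} applies to terms over $\vee,+,1$. It has $x\mathbin{\hat+}y=x\vee y\vee(x+y)$ and $\kappa=1$.
\end{itemize}
For a set $U$ of nodes of a reduction tree, let $\sz_U$ be the least supersolution, under the new meanings, that is at least $\kappa$ on $U$.
This function does not increase along edges.
The number $\sz_U(v)$ depends only on the part of $U$ below $v$.
It is $-\infty$ if this part is empty, and at least $\kappa$ otherwise.

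Fix an additive ordinal $\beta$, and call $U$ \emph{large at $v$} if $\sz_U(v)\geq\beta$.

\begin{lemma}\label{lem:large}
	Largeness has the following properties.
	\begin{enumerate}
	\item[(L1)]	If $U\cup W$ is large at $v$, then so is $U$ or $W$.
	\item[(L2)]	A set that is large at $v$ is large at every ancestor of $v$.
	\item[(L3)]	If $U$ is large at $v$ and every node of $U$ has a descendant in $W$, then $W$ is large at $v$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For the height probe, $\sz_U\vee\sz_W$ is a supersolution for $U\cup W$.
	For the counting probe the same holds for the natural sum $\sz_U\oplus\sz_W$, with $-\infty$ read as $0$,
	because $(a\oplus b)+(a'\oplus b')\leq(a+a')\oplus(b+b')$.
	This gives (L1), and (L2) is clear.
	In (L3) we have $\sz_W\geq\kappa$ on $U$, so $\sz_U\leq\sz_W$.
\end{proof}

Let $D_0$ be the set of all nodes, let $D_{\xi+1}$ be the set of nodes at which $D_\xi$ is large, and take intersections at limits.
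These sets decrease and are closed under ancestors.
Let $\rho(v)$ be the largest $\xi$ with $v\in D_\xi$, or $\infty$ if there is none.
We write $\rho(t)$ for $\rho$ at the root of the reduction tree of $t$.

\paragraph{Subtraction and division.}
With the height probe, $\rho$ is the quotient of the value by $\beta$.

\begin{lemma}\label{lem:subtract}
	Consider the reduction tree of a unary term, with the height probe.
	\begin{enumerate}
	\item	If $U$ is the set of nodes with value at least an ordinal $\theta$, then $\val=\theta+\sz_U$ on $U$.
	\item	If all nodes have value at least $0$, then $\rho(v)\geq\xi$ is equivalent to $\val(v)\geq\beta\cdot\xi$.
	\item	If $\theta$ is tame, Lemma~\ref{lem:relabel} turns every unary $t$ with $\val(t)\geq\theta$ into a unary $t'$
		such that $\val(t)=\theta+\val(t')$ and all nodes of $t'$ have value at least $0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
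	The function that maps $v$ to the largest $x$ with $\theta+x\leq\val(v)$ is a supersolution for $\sz_U$.
	Conversely, the function equal to $\theta+\sz_U$ on $U$ and to $\val$ elsewhere is a supersolution for $\val$,
	since a child outside $U$ contributes at most $\theta$.
	This proves Item~1, and Item~2 follows by induction on $\xi$.
	For Item~3, delete the children outside $U$ and add the alternative $0$ at every terminal node; a node left without children becomes $0$.
	The equations of the new tree are those of $\sz_U$.
\end{proof}

\paragraph{Paths.}
A ground term is \emph{positive} if its reduction tree uses only the terminals $\vee,+,1$ and all its nodes have value at least $1$.
By Lemma~\ref{lem:relabel}, every max-plus $m$-term of value at least $1$ can be translated into a positive $m$-term of the same value.
To do so, write $\suc(x)$ as $x+1$, delete all children of value below $1$, and add the alternative $1$ at every terminal node.
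A binary node left with one child is replaced by that child.
The old values form a supersolution for the new tree.
The new values, completed by the old ones on terms of value below $1$, form a supersolution for the old tree.
So the value is unchanged.

From a positive $m$-term $t$ we obtain two unary $m$-terms by replacing $1$ with $0$, and $x+y$ with $\suc(x)\vee y$ or with $\suc(x\vee y)$, respectively.
We denote their values by $r(t)$ and $r'(t)$, and use the same notation for nodes.

\begin{lemma}\label{lem:paths}
	For a positive term $t$ we have $r(t)\leq\val(t)\leq\omega^{r(t)}$.
	Moreover, $\val(t)$ is finite if and only if $r'(t)$ is finite.
\end{lemma}

\begin{proof}
	The function $\val$ is a supersolution for $r$.
	The function $\omega^r$ is a supersolution for $\val$, because $\omega^a+\omega^b\leq\omega^{\max(a+1,b)}$.
	Similarly, $\val$ is a supersolution for $r'$ and $2^{r'}$ is one for $\val$, once all their infinite values are replaced by $\infty$.
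\end{proof}

The counting probe tells us where the value lies between $r$ and $\omega^r$.

\begin{lemma}\label{lem:power}
	Let $t$ be positive, and let $\rho$ be defined by the counting probe and $\beta$.
	Then $\beta^{\rho(t)}\leq\val(t)$.
	If $r(t)<\beta^\xi$ for a countable $\xi\geq1$, and $\rho(t)<\infty$, then $\val(t)<\beta^{(\xi+1)\cdot(\rho(t)+1)}$.
\end{lemma}

\begin{proof}
	We show by induction on $\zeta$ that $\val\geq\beta^\zeta$ on $D_\zeta$.
	Only the successor step needs an argument.
	Map $v$ to the largest $x$ with $\beta^\zeta\cdot x\leq\val(v)$.
	By left distributivity this is a supersolution for $\sz_{D_\zeta}$, so it is at least $\beta$ on $D_{\zeta+1}$.

	For the upper bound, put $\Omega=\beta^\xi$ and $\Lambda=\Omega\cdot\beta$.
	Note that $r<\Omega$ at all nodes.
	We prove $\val(v)<\Lambda^{\rho(v)+1}$ by induction on $\zeta=\rho(v)$, working in the subtree of $v$.
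	Put $\Theta=\Lambda^\zeta$ and $n=\sz_{D_\zeta}$.
	Then $1\leq n<\beta$ on $D_\zeta$, and $\val<\Theta$ outside $D_\zeta$ by the induction hypothesis.
	Define $f=\val$ outside $D_\zeta$, and
	\[
		f(u)=\Theta\cdot\bigl(\Omega\cdot n(u)+r(u)+1\bigr)\qquad\text{for }u\in D_\zeta.
	\]
	We check that $f$ is a supersolution.
	This is immediate except at a node $u=x+y$ in $D_\zeta$, where there are four cases.
	\begin{itemize}
	\item	If $x,y\in D_\zeta$, then $\Omega\cdot n(y)$ absorbs $r(x)+1$.
		So $f(x)+f(y)=\Theta\cdot(\Omega\cdot(n(x)+n(y))+r(y)+1)\leq f(u)$.
	\item	If only $x\in D_\zeta$, then $f(x)+f(y)\leq f(x)+\Theta\leq f(u)$, because $r(u)\geq r(x)+1$.
	\item	If only $y\in D_\zeta$, then $f(x)+f(y)\leq\Theta+f(y)=f(y)\leq f(u)$.
	\item	Otherwise $f(x)+f(y)\leq\Theta\cdot2\leq f(u)$.
	\end{itemize}
	Therefore $\val(v)\leq f(v)<\Theta\cdot\Omega\cdot(n(v)+1)\leq\Lambda^{\zeta+1}$.
\end{proof}

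\section{Division}\label{sec:division}

It remains to measure $\rho$.
Throughout this section we fix either of the two probes.

\begin{theorem}\label{thm:division}
	Let $\beta$ be additive and $\delta$ multiplicative.
	Suppose that $\beta$ and all ordinals up to and including $\delta$ are tame.
	Then
	\begin{enumerate}
	\item	the set of ground terms $t$ with $\rho(t)\geq\delta$ is finitary;
	\item	given $t$, one can compute $\theta<\delta$ such that $\rho(t)<\delta$ implies $\rho(t)<\theta$.
	\end{enumerate}
\end{theorem}

\paragraph{Intuitions.}
We would like to replace every passage to a large set by a single $\suc$.
The difficulty is that a large set consists of many different terms, and whatever we count afterwards must be available from all of them.
For instance, a program may choose a number $i$, make $i$ steps, and then call a function $f$ on an argument that depends on $i$.
The resulting terms differ, but they share $f$.
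We therefore declare a finite description of the argument, check that the calls matching this declaration form a large set,
and jump to $f$ with the argument replaced by its description.
Anything that could have been counted inside the argument is lost.
We will see that the loss amounts to at most one multiplication per order.

\paragraph{Preparation.}
Fix $m\geq1$ and consider $m$-terms.
From now on a terminal $a$ is regarded as a constant with the rules $a\,y_1\dots y_k\to y_i$, one for each $i$.
Terminals and nonterminals are both called \emph{symbols}, and application is the only way to form terms.

We assume that every argument in a rule is a variable or has a symbol at its head.
To achieve this, replace an argument $y\,K_1\dots K_p$ with $p\geq1$ by $A\,y\,K_1\dots K_p$, where $A\,y\,\bar z\to y\,\bar z$ is a new rule.
The order stays at most $m$.
The reduction tree only acquires additional nonterminal nodes, and this does not affect $\rho$.

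\paragraph{Classes.}
The descriptions must determine whether the set of calls with given descriptions is large.
We resolve this circularity by a fixed point.

For $\ord(\sigma)\leq m$, call an element of $\Dd_\sigma$ \emph{definable} if it is denoted by a max-plus $(m+1)$-term.
For definable $d,e$, write $d\sqsubseteq e$ if $E\,d\geq\theta$ implies $E\,e\geq\theta$, for all definable $E\in\Dd_{\sigma\to\oo}$ and both $\theta\in\{0,\beta\}$.
Since $0$ and $\beta$ are tame, this preorder has finitely many equivalence classes, and their number is computably bounded.
Clearly $d\leq e$ implies $d\sqsubseteq e$.
Application and binary join are monotone for $\sqsubseteq$, because they can be moved into $E$.

By induction on types of order at most $m$, we define lattices $\Aa_\sigma$ and finite posets $\Cc_\sigma$.
Let $\Aa_\oo=\VV$.
An element of $\Aa_{\sigma\to\tau}$ is a family $(f_c)_{c\in\Cc_\sigma}$ of monotone functions from $\Aa_\sigma$ to $\Aa_\tau$.
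After currying, $\Aa_\sigma$ is a finite product of lattices $\Dd_\tau$ with $\ord(\tau)\leq\ord(\sigma)$, so definability and $\sqsubseteq$ make sense componentwise.
Let $\Cc_\sigma$ be the poset of equivalence classes of definable elements of $\Aa_\sigma$; we call them simply \emph{classes}.
This poset has a least element.
For $c\in\Cc_\sigma$ put
\[
	f\cdot_c g=\bigvee_{c'\sqsubseteq c}f_{c'}(g).
\]
This operation is monotone in $f$, $g$, and $c$, and it induces a monotone operation on classes.

Interpret a terminal $a$ by the element $\sem a$ that ignores the indices and computes $\hat a$, and let $\cl(a)$ be its class.
Suppose that some class $\cl(X)$ is given for every nonterminal $X$.
Put
\[
	\cl(t\,u)=\cl(t)\cdot_{\cl(u)}\cl(u)\qquad\text{and}\qquad\sem{t\,u}=\sem t\cdot_{\cl(u)}\sem u.
\]
Interpret the nonterminals by the least solution of the following equations.
For a rule $X\,y_1\dots y_k\to R$, the element $\sem X$, with indices $c_1,\dots,c_k$ and arguments $g_1,\dots,g_k$, equals $\sem R$ computed with $\cl(y_i)=c_i$ and $\sem{y_i}=g_i$.
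These equations form a max-plus scheme of order at most $m+1$, so $\sem X$ is definable.

Increasing the classes $\cl(X)$ only enlarges the joins.
Hence the map that sends this assignment to the classes of the elements $\sem X$ is monotone, on a finite poset with a least element.
From now on $\cl$ is its least fixed point.
Then $\cl(t)$ is the class of $\sem t$ for every closed $t$.
The class $\cl(X)$ is influenced only by the rules on which $X$ depends, so $\cl$ is a labelling of all $m$-terms.

\paragraph{Marks.}
For a type $\sigma=\sigma_1\to\dots\to\sigma_k\to\oo$ and classes $\bar c\in\Cc_{\sigma_1}\times\dots\times\Cc_{\sigma_k}$,
let $\hit_{\bar c}\in\Aa_\sigma$ return $\kappa$ for the indices $\bar c$ and $-\infty$ for all other indices.
A closed term can carry a \emph{mark} of one of two kinds.
When the term is ground, the mark selects a set of \emph{target nodes} in its reduction tree.
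\begin{itemize}
\item	A \emph{local mark} $(s,\bar c)$ is placed at an occurrence of a subterm $s$.
	That occurrence is interpreted by $\sem s\vee\hit_{\bar c}$.
	The target nodes have the form $s\,\bar u$, where $s$ is a copy of the marked occurrence and $\cl(\bar u)\sqsupseteq\bar c$.
\item	A \emph{recursive mark} $(X,Y,\bar c)$ is placed at an occurrence of a symbol $X$; here $Y$ is $X$ or a symbol on which $X$ depends.
	That occurrence is replaced by $X'$, taken from a copy of the rules in which all symbols are primed.
	The equation for $\sem{Y'}$ receives the additional alternative $\hit_{\bar c}$.
	The target nodes have the form $Y'\,\bar u$ with $\cl(\bar u)\sqsupseteq\bar c$.
\end{itemize}
Marks and primes do not change $\cl$, so they do not change the indices used in applications.
The \emph{class of a mark} in $t$ is the class of the interpretation of the marked $t$.
It can be computed upwards from the marked occurrence.
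If the mark has class $b$ in $t$, then it has class $b\cdot_{\cl(u)}\cl(u)$ in $t\,u$, and class $\cl(u)\cdot_{\cl(t)}b$ in $u\,t$.

\begin{lemma}\label{lem:marks}
	The interpretation of a marked ground term is $\sz_U$ at its root, where $U$ is the set of target nodes.
	In particular, the class of a mark determines whether $U$ is nonempty and whether it is large, and both properties are upward closed in $\Cc_\oo$.
\end{lemma}

\begin{proof}
	Allow terms with any number of copies of the mark, and write $\sz(t)$ for the corresponding size at the root.
	We have $\sem{X\,\bar t}\geq\sem{R[\bar t/\bar y]}$, since the join includes the indices $\cl(\bar t)$.
	Terminals compute $\hat a$, and the interpretation is at least $\kappa$ at target nodes.
	So it is a supersolution, and thus at least $\sz$.

	Conversely, relate $d\in\VV$ to $t$ when $d\leq\sz(t)$.
	Relate $f$ to a term $t$ of function type when $f_c(g)$ is related to $t\,u$, for all related $g,u$ and all $c\sqsubseteq\cl(u)$.
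	This relation is closed under joins.
	It relates $\hit_{\bar c}$ to the marked subterm, or to $Y'$.
	The rules preserve it, since a class computed from lower bounds on the classes of the parameters is a lower bound on the actual class.
	Hence the interpretation is at most $\sz$.
\end{proof}

\paragraph{Jumps.}
A \emph{sketch} is a closed term that may also contain \emph{frozen constants} $[c]$, where $c$ is a class and $\cl([c])=c$.
Marks may be placed anywhere in a sketch except at frozen constants, and their classes are computed upwards as before.
The \emph{goal} of a local mark $(s,\bar c)$ is the sketch $s\,[c_1]\dots[c_k]$, and the goal of a recursive mark $(X,Y,\bar c)$ is $Y\,[c_1]\dots[c_k]$.
A ground sketch has the following \emph{moves}.
\begin{itemize}
\item	If its head is a symbol, it can move to any successor, with gain $0$.
\item	It can move to the goal of any mark whose class says ``nonempty''.
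	The gain is $1$ if the class says ``large'', and $0$ otherwise.
\end{itemize}
Let $J$ be the least function into $\VV$ such that $J(u)\geq0$, and $J(u)\geq J(u')+g$ for every move from $u$ to $u'$ with gain $g$.

Write $u\preceq t$ if $u$ is obtained from $t$ by replacing some subterms $s$ with constants $[c]$ such that $c\sqsubseteq\cl(s)$.

\begin{lemma}\label{lem:sound}
	If $u\preceq t$, then $J(u)\leq J(t)$.
	If $t$ has no frozen constants, then $J(t)\leq\rho(t)$.
\end{lemma}

\begin{proof}
	Let $u\preceq t$, and consider a move from $u$ to $u'$.
	A move to a successor is matched by a move from $t$ to a successor $t'$ with $u'\preceq t'$.
	A mark in $u$ can also be placed in $t$, where its class is at least as high and its goal $t'$ satisfies $u'\preceq t'$.
	This simulation proves the first claim.

	For the second, let $f(u)$ be the minimum of $\rho(t)$ over all $t$ without frozen constants such that $u\preceq t$.
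	We check that $f$ satisfies the inequalities defining $J$.
	Moves to successors are handled as above.
	If a mark leads from $u$ to $u'$, every target node $t'$ of the corresponding mark in $t$ satisfies $u'\preceq t'$, so $\rho(t')\geq f(u')$.
	By Lemma~\ref{lem:marks} such a node exists, so $\rho(t)\geq f(u')$.
	If the gain is $1$, these nodes form a large set, so $\rho(t)\geq f(u')+1$.
\end{proof}

\begin{lemma}\label{lem:scheme}
	There is a translation that maps every ground $m$-term $t$ to a unary term of value $J(t)$.
	The size of this term is bounded by a computable function of $m$ and the size of $t$.
\end{lemma}

\begin{proof}
	We use the labelling $\cl$.
	A sketch $t$ of type $\sigma$ is translated into a part $\step(t)$ and ground terms $\menu_b(t)$ for $b\in\Cc_\sigma$.
	The term $\menu_b(t)$ will collect the goals of those marks in $t$ that have class $b$.
	If $\sigma=\oo$, then $\step(t)$ is a ground term.
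	If $\sigma=\tau\to\tau'$, it is a family, indexed by $\Cc_\tau$, of functions from translations of type $\tau$ to $\step$ parts of type $\tau'$.
	For ground $t$ we abbreviate
	\[
		\Jmp(t)=0\ \vee\ \step(t)\ \vee\bigvee_{b\text{ nonempty}}\menu_b(t)\ \vee\bigvee_{b\text{ large}}\suc(\menu_b(t)).
	\]
	Empty maxima are $\bot$. There are three clauses.
	\begin{enumerate}
	\item	All components of a frozen constant return $\bot$.
	\item	Let $X$ be a symbol.
		Given indices $\bar c$ and translations of parameters $\bar y$, the part $\step(X)$ returns the maximum of $\Jmp(R)$ over the rules $X\,\bar y\to R$,
		where $R$ is translated with $\cl(\bar y)=\bar c$.
		The term $\menu_b(X)$ is the maximum of $\Jmp(g)$ over the goals $g$ of marks of class $b$ placed at $X$.
	\item	The part $\step(t\,u)$ is the component $\cl(u)$ of $\step(t)$, applied to the translation of $u$.
		The term $\menu_b(t\,u)$ is the maximum of
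		\begin{itemize}
		\item	$\menu_{b'}(t)$ for all $b'$ with $b'\cdot_{\cl(u)}\cl(u)=b$,
		\item	$\menu_{b'}(u)$ for all $b'$ with $\cl(t)\cdot_{\cl(u)}b'=b$, and
		\item	$\Jmp(t\,u\,[c_1]\dots[c_k])$ for all local marks $(t\,u,\bar c)$ of class $b$.
		\end{itemize}
	\end{enumerate}
	Clause 3 refers to the translation of $t\,u$ itself.
	We implement it by mutually recursive nonterminals, one for each component and each pair of classes $\cl(t),\cl(u)$,
	which take the translations of $t$ and $u$ as arguments.
	Only finitely many types are involved, and the bounds on the sets $\Cc_\sigma$ give a computable bound on the size.

	The translation commutes with substitution.
	By induction on $t$, the term $\menu_b(t)$ unfolds in finitely many steps into the maximum of $\Jmp(g)$ over the goals of all marks of class $b$ in $t$.
	So $\Jmp(t)$ unfolds in finitely many steps into an expression equal to the maximum of $0$ and of $\Jmp(t')+g$, over the moves from $t$ to $t'$ with gain $g$.
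	By Lemma~\ref{lem:least}, its value is $J(t)$.
\end{proof}

\paragraph{Completeness.}
The heart of the proof is the following converse of Lemma~\ref{lem:sound}.

\begin{lemma}\label{lem:complete}
	Every ground $m$-term $t$ with $J(t)<\infty$ satisfies $\rho(t)<2^m\cdot(J(t)+1)^{m+1}$.
\end{lemma}

We work in the reduction tree of a fresh nonterminal $S$ with the rule $S\to t$.
This changes neither $\rho$ nor $J$.
Indeed, a mark at $S$ either has $S$ as its goal and gain $0$, or is a recursive mark $(S,Y,\bar c)$ with $Y\neq S$.
In the latter case its target set is the union of the target sets of marks $(X,Y,\bar c)$ in $t$, so by (L1) the same move is available from $t$.

View a term $X\,t_1\dots t_k$ as a tree with \emph{head} $X$ and subtrees $t_1,\dots,t_k$.
Its proper subtrees are called \emph{closures}.
Their types have order below $m$.
Each symbol occurrence in a successor of a node $x$ is either a copy of an occurrence in $x$, which we call its \emph{origin},
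or is created by the rule, in which case its origin is the head of $x$.
By iterating, we obtain the origin of an occurrence in every ancestor.

Thanks to our assumption on rules, a closure is created in a single step, from a node called its \emph{creator}.
Afterwards it is only copied as a whole, until a node \emph{enters} one of the copies.
Such a node has the form $s\,\bar u$, where $s$ is the copy and the new arguments $\bar u$ have smaller order than $s$.

Let $0\leq j\leq m$.
An occurrence in a node is \emph{$j$-exposed} if it lies in no closure of order below $j$, and a closure is $j$-exposed if its head is.
Let $V_j(x)$ be the set of descendants of $x$ whose head has a $j$-exposed origin in $x$.
In particular, $V_0(x)$ contains all descendants.
Let $\fr_j(x)$ be the sketch obtained by replacing every maximal closure $s$ of order below $j$ with $[\cl(s)]$.
Put $F_j(x)=J(\fr_j(x))$.
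By Lemma~\ref{lem:sound}, $F_j(x)\leq J(x)\leq J(t)$.

\begin{lemma}\label{lem:views}
	Let $x$ be a node.
	\begin{enumerate}
	\item	If $z\in V_j(x)$, every $j$-exposed occurrence in $z$ has a $j$-exposed origin in $x$. Hence $V_j(z)\subseteq V_j(x)$.
	\item	If $z\in V_j(x)$, then $F_j(z)\leq F_j(x)$.
	\item	Let $s$ be a $j$-exposed closure of $x$ that has order $j$.
		The descendants $y$ that enter a copy of $s$ and satisfy $F_j(y)\geq F_j(x)$ do not form a set large at $x$.
	\item	The nodes $z\in V_m(x)$ with $F_m(z)=F_m(x)$ do not form a set large at $x$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Call an occurrence in a descendant of $x$ \emph{live} if its origin in $x$ is $j$-exposed.
	We claim that the head of a closure of order at least $j$ is live if and only if the occurrence immediately above it is live.
	This holds in $x$.
	In one step, all created occurrences have the same status as the old head, and so do the heads of its arguments of order at least $j$.
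	If a new edge leads to a closure of order at least $j$, both its ends are among these occurrences.
	(If the upper end is the head of an entered closure, that closure has order above $j$.)
	This proves the claim, and Item~1 follows.

	We prove Item~2 by induction on the distance from $x$ to $z\neq x$.
	Suppose first that the head of $z$ has just been created, or that $z$ enters a closure of order at least $j$.
	By the claim, the parent $p$ of $z$ is in $V_j(x)$.
	Moreover, $\fr_j(p)$ has a successor $u$ with $\fr_j(z)\preceq u$.
	Thus $F_j(z)\leq F_j(p)\leq F_j(x)$.

	Otherwise $z=s\,\bar u$ enters a closure $s$ of order below $j$.
	The head of $s$ is live, so $s$ is not a copy of a closure of $x$.
	Its creator $p$ therefore lies on the path from $x$ to $z$, and $p\in V_j(x)$.
	The successor of $\fr_j(p)$ contains $s$, with some of its closures of order below $j$ frozen.
	Place the local mark with classes $\cl(\bar u)$ there.
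	Freezing has not changed any classes and $z$ is a target node, so the class of this mark says ``nonempty''.
	Its goal $g$ satisfies $\fr_j(z)\preceq g$, because the arguments $\bar u$ have order below $j$.
	Again $F_j(z)\leq F_j(p)\leq F_j(x)$.

	Suppose that the set in Item~3 is large.
	By (L1), it has a large subset in which the new arguments have the same classes $\bar c$.
	For all $y$ in this subset, $\fr_j(y)$ is the goal of the local mark $(s,\bar c)$ in $\fr_j(x)$.
	The corresponding move has gain $1$, so $F_j(x)>F_j(y)$, a contradiction.

	In Item~4 only the head $X$ of $x$ is $m$-exposed, so the live occurrences are those that a recursive mark at $X$ would prime.
	A large set would have a large subset on which $\fr_m(z)$ is a fixed sketch $Y\,[c_1]\dots[c_k]$.
	The mark $(X,Y,\bar c)$ then gives $F_m(x)>F_m(z)$, again a contradiction.
\end{proof}

A \emph{$j$-ranking} is a function $o$ from nodes to ordinals such that, for every node $x$,
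we have $o\leq o(x)$ on $V_j(x)$ and the set $\{z\in V_j(x)\mid o(z)=o(x)\}$ is not large at $x$.
By Lemma~\ref{lem:views}, $F_m$ is an $m$-ranking with values below $J(t)+1$.
Every $0$-ranking $o$ satisfies $\rho(x)\leq o(x)$, by induction on $o(x)$.
So Lemma~\ref{lem:complete} follows from $m$ applications of the next lemma.

\begin{lemma}
	Let $j<m$. If there is a $(j+1)$-ranking $o$ with values below $\Omega$, then there is a $j$-ranking with values below $2\cdot\Omega\cdot(J(t)+1)$.
\end{lemma}

\begin{proof}
	Write $F$ for $F_j$, and let $Z(x)=\{z\in V_j(x)\mid F(z)=F(x)\}$.
	A closure $s$ of $x$ is \emph{needed} if it is $j$-exposed, it has order $j$, and some descendant $y$ with $F(y)\geq F(x)$ enters a copy of $s$.
	Let $E(x)$ be the set of all such $y$, for all needed $s$.
	By Lemma~\ref{lem:views}(3) and (L1), $E(x)$ is not large at $x$.
	The \emph{anchors} of $x$ are $x$ itself and the creators of its needed closures.
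	They are ancestors of $x$, so there are finitely many of them.

	\emph{Claim 1. Every $z\in Z(x)$ belongs to $V_{j+1}(p)$ for some anchor $p$ of $x$.}

	Let $h$ be the origin in $x$ of the head of $z$; it is $j$-exposed.
	If it is $(j+1)$-exposed, take $p=x$.
	Otherwise let $s$ be the smallest closure of order $j$ that contains $h$.
	The closures strictly inside $s$ that contain $h$ then have order above $j$.
	The relevant copy of $h$ cannot reach the head position until the surrounding copy of $s$ is entered, say by a node $y$.
	That copy of $h$ is $j$-exposed in $y$.
	So $z\in V_j(y)$ and $F(y)\geq F(z)=F(x)$, which shows that $s$ is needed.
	Let $p$ be its creator.
	The origin of $h$ in $p$ is either the head of $p$, or it lies in an argument of $p$ that was copied strictly inside $s$.
	In both cases it is $(j+1)$-exposed, so $z\in V_{j+1}(p)$.

	\emph{Claim 2. Let $z\in Z(x)$, and let $p$ be an anchor of $z$ with $p\notin Z(x)$.
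	Then $p$ is an anchor of $x$, and $z$ has a descendant in $E(x)$.}

	Here $p$ is the creator of a needed closure $s$ of $z$.
	Some descendant $y$ of $z$ enters a copy of $s$ and satisfies $F(y)\geq F(x)$.
	By Lemma~\ref{lem:views}(1), the head of $s$ has a $j$-exposed origin in $x$.
	Suppose that $p$ is a descendant of $x$.
	Then $p\in V_j(x)$ and $y\in V_j(p)$, so $F(x)\geq F(p)\geq F(y)\geq F(x)$.
	This gives $p\in Z(x)$, which is excluded.
	Thus $s$ is a copy of a closure of $x$.
	That closure is needed, and $y\in E(x)$.

	Now let $g(x)$ be the maximum of $o$ over the anchors of $x$.
	By Claim~1, $o\leq g(x)$ on $Z(x)$.
	Together with Claim~2 this gives $g\leq g(x)$ on $Z(x)$.
	Let $W(x)=\{z\in Z(x)\mid o(z)=g(x)\}$.
	By Claim~1, $W(x)$ is covered by the sets $\{z\in V_{j+1}(p)\mid o(z)=o(p)\}$, where $p$ ranges over the anchors of $x$.
	None of these is large at its $p$, so by (L2) and (L1) the set $W(x)$ is not large at $x$.
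	Put $b(x)=1$ if $W(x)$ is nonempty, and $b(x)=0$ otherwise.
	We show that
	\[
		\pi(x)=2\cdot\Omega\cdot F(x)+2\cdot g(x)+b(x)
	\]
	is a $j$-ranking.
	It orders the triples $(F,g,b)$ lexicographically, and its values are below the required bound.

	If $z\in Z(x)$ and $g(z)=g(x)$, then $W(z)\subseteq W(x)$, so $b(z)\leq b(x)$.
	Hence $\pi\leq\pi(x)$ on $V_j(x)$.
	Consider now $z\in V_j(x)$ with $\pi(z)=\pi(x)$.
	If $b(x)=1$, then $W(z)$ is nonempty, so $z$ has a descendant in $W(x)$.
	If $b(x)=0$, take an anchor $p$ of $z$ with $o(p)=g(x)$.
	As $W(x)$ is empty, $p\notin Z(x)$, and by Claim~2 the node $z$ has a descendant in $E(x)$.
	In either case (L3) shows that these nodes $z$ do not form a set large at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:division}]
	Since $\delta$ is multiplicative, Lemmata~\ref{lem:sound} and~\ref{lem:complete} show that $\rho(t)\geq\delta$ is equivalent to $J(t)\geq\delta$.
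	Item~1 now follows from Lemma~\ref{lem:scheme} and tameness of $\delta$.

	For Item~2, note that we have not computed the classes, so we do not know the term from Lemma~\ref{lem:scheme}.
	We do know a bound on its size.
	List all unary ground terms up to that size, and keep those with value below $\delta$.
	Search for an ordinal $\theta_0<\delta$ above all their values.
	Both steps are effective, because the ordinals up to $\delta$ are tame.
	If $\rho(t)<\delta$, then $J(t)<\theta_0$.
	So we can return $\theta=2^m\cdot(\theta_0+1)^{m+1}$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We first deal with unary $0$-terms.
Such a term reaches only finitely many terms, which form a finite graph.
Its value is $-\infty$ if it cannot reach $0$.
It is $\infty$ if some path to $0$ meets a cycle containing $\suc$, and it is finite otherwise.
The three cases can be told apart effectively, and they form a labelling.

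\begin{lemma}\label{lem:tame}
	Every ordinal $\lambda<\varepsilon_0$ is tame, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
	We proceed by induction on $\lambda$; Lemma~\ref{lem:basic} covers $\lambda\leq1$.
	Each case below computes the bounds on the numbers of labels, and decides the threshold, by finitely many recursive calls.
	These calls concern smaller ordinals, or the same ordinal and a smaller order.
	So the whole construction is a single terminating procedure.

	\emph{Case 1: $\lambda$ is not additive.}
	Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_1,\lambda_2<\lambda$.
	We have $\val(t)\geq\lambda$ if and only if $\val(t)\geq\lambda_1$ and $\val(t')\geq\lambda_2$,
	where $t'$ is given by Lemma~\ref{lem:subtract}(3) for $\theta=\lambda_1$.
	This condition is finitary and decidable.

	\emph{Case 2: $\lambda$ is additive but not multiplicative.}
	Splitting off the last summand of the exponent gives $\lambda=\beta\cdot\delta$, with $\beta<\lambda$ additive and $\delta<\lambda$ multiplicative.
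	Terms of value $-\infty$ are rejected.
	For the others, Lemma~\ref{lem:subtract}(3) with $\theta=0$ lets us assume that all nodes have value at least $0$.
	With the height probe, $\val(t)\geq\lambda$ is then equivalent to $\rho(t)\geq\delta$, which is finitary by Theorem~\ref{thm:division}.
	The same theorem provides $\theta<\delta$ for which $\val(t)\geq\lambda$ is equivalent to $\val(t)\geq\beta\cdot\theta$.
	This threshold is smaller than $\lambda$, so we can decide it.

	\emph{Case 3: $\lambda$ is multiplicative.}
	We use an inner induction on the order, whose base was treated above.
	Let $t$ be a unary $(m+1)$-term; we reject it if its value is below $1$.
	Otherwise, Theorem~\ref{thm:order} and Section~\ref{sec:thresholds} translate it into a positive $m$-term $u$ of the same value.
	Recall that $r(u)$ and $r'(u)$ are values of unary $m$-terms.
	If $\lambda=\omega$, then $\val(u)\geq\lambda$ is equivalent to $r'(u)\geq\lambda$ by Lemma~\ref{lem:paths}, and the inner induction applies.

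	Otherwise $\lambda=\omega^{\omega^\gamma}$ with $\gamma>0$.
	Write $\gamma=\gamma_1+\omega^{\gamma_2}$ with $\gamma_1<\gamma$, and put $\beta=\omega^{\omega^{\gamma_1}}$ and $\delta=\omega^{\omega^{\gamma_2}}$.
	Then $\lambda=\beta^\delta$ and $\beta,\delta<\lambda$.
	Let $\rho$ be defined by the counting probe and $\beta$.
	We claim that
	\[
		\val(u)\geq\lambda\quad\Longleftrightarrow\quad r(u)\geq\lambda\ \text{ or }\ \rho(u)\geq\delta.
	\]
	The implication from right to left follows from the lower bounds in Lemmata~\ref{lem:paths} and~\ref{lem:power}.
	If the right side fails, then $r(u)<\beta^\xi$ for some $\xi$ with $1\leq\xi<\delta$.
	Lemma~\ref{lem:power} gives $\val(u)<\beta^{(\xi+1)\cdot(\rho(u)+1)}<\lambda$, which proves the claim.
	The right side is finitary, by the inner induction and Theorem~\ref{thm:division}.

	To decide the threshold, first test $r(u)\geq\lambda$ using the inner induction.
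	If the test fails, search for $\xi$ as above, and compute $\theta<\delta$ by Theorem~\ref{thm:division}.
	Put $\lambda'=\beta^{(\xi+1)\cdot(\theta+1)}$, so that $\lambda'<\lambda$.
	If $\val(u)<\lambda$, then $\rho(u)<\delta$, hence $\rho(u)<\theta$, and hence $\val(u)<\lambda'$.
	It thus suffices to test $\val(t)\geq\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By the proof of Lemma~\ref{lem:basic}, we may assume that the given term $t$ is unary.
	Values below $1$ are recognized directly.
	If $t$ is an $(m+1)$-term of value at least $1$, we compute $u$ as in Case~3, so that $r(u)\leq\val(t)\leq\omega^{r(u)}$.
	Thus $\val(t)=\infty$ exactly when $r(u)=\infty$, and $\val(t)<\varepsilon_0$ whenever $r(u)<\varepsilon_0$.
	By induction on the order, we can decide whether the value is $\infty$, and every other value is below $\varepsilon_0$.
	In the latter case we enumerate all $\lambda<\varepsilon_0$, and use Lemma~\ref{lem:tame} to find the one with $\lambda\leq\val(t)<\lambda+1$.
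\end{proof}

\section{Final remarks}

We have shown that ordinal ranks in the trees of arbitrary recursion schemes are computable.
The proof gives no useful bound on the running time.
It lists all terms up to an enormous size, and its recursion follows the ordinals below $\varepsilon_0$.
One would like to know whether the problem is elementary for each fixed order.
A first step might be to compute the classes of Section~\ref{sec:division} directly, instead of bounding their number.

The division theorem rests on property (L1): a large set cannot be split into two small ones.
This property fails when minimum is allowed next to maximum.
Our method therefore says nothing about exact ordinal values of two-player games.

\appendix

\section{Reducing ranks to values}\label{app:ranks}

This appendix derives Corollary~\ref{cor:main} from Theorem~\ref{thm:main}.

\paragraph{Frontiers.}
Replace every nullary terminal by $1$, every other constructor by the sum of its arguments, and every rule body $R$ by $0\vee R$.
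All values are then at least $0$.
Map each node to the order type of the frontier below it, or to $\infty$ if that frontier is not well ordered.
This is a supersolution, so it is at least $\val$.

Conversely, suppose that the value $\alpha$ of the root is an ordinal.
Assign to each leaf the sum, taken from top to bottom and from left to right, of the values of the subtrees that hang to the left of its path.
By induction on the depth of the leaf, this sum is below the value of the root.
Applying this observation to subtrees shows that the assignment is strictly increasing.
So the frontier is well ordered and its type is at most $\alpha$.
Hence the value is the order type of the frontier if this is well ordered, and $\infty$ otherwise.
This proves Item~1.

\paragraph{Definable relations.}
For a relation $P$, let $f$ be the least function into $\VV$ with $f\geq0$ and with $f(v)\geq f(w)+1$ for all $(v,w)\in P$.
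The \emph{height} of $P$ is $\sup_v(f(v)+1)$.
On a countable set it equals $\infty$ exactly when $P$ has an infinite path, that is, when $P$ is not well founded.
We use two known facts.
\begin{itemize}
\item	From an MSO formula $\varphi(x,y)$ one can compute finitely many MSO-definable sets of nodes and a nondeterministic finite automaton with the following property~\cite{CW}.
	The automaton walks up and down the edges of a ranked tree and tests membership in these sets,
	and $\varphi(v,w)$ holds exactly when it can walk from $v$ in its initial state to $w$ in a final state.
\item	From a scheme and MSO-definable sets of nodes one can compute a scheme that generates the same tree, with these sets recorded in the labels~\cite{BCOS}.
\end{itemize}
We may also assume that undefined nodes are produced by an explicit constant~\cite{Haddad}, and that labels record the position of a node among its siblings.

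Extend the automaton so that it first walks to an arbitrary node and then works in rounds.
It emits $\suc$ before each round.
In a round it either stops with $0$, or simulates the original automaton and starts the next round at the node reached.
Give each configuration the maximum of the values of its possible continuations, adding $1$ for an emitted $\suc$.
In the least solution of these equations, the initial configuration has the height of the relation as its value.

It remains to express the equations by a unary scheme.
Let $Q$ be the set of states.
Replace the type $\oo$ by $Q$-tuples of terms of type $\oo^{|Q|}\to\oo$.
Component $q$ enters a subtree in state $q$, and its arguments $\bar u=(u_p)_{p\in Q}$ say how to continue at the parent.
Rules simply pass $\bar u$ on.
A constructor $a(x_1,\dots,x_k)$ becomes the tuple $(W_{a,q}\,\bar x)_{q\in Q}$.
The body of $W_{a,q}\,\bar x\,\bar u$ is the maximum, over the transitions from $q$ at label $a$, of
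\begin{itemize}
\item	$W_{a,q'}\,\bar x\,\bar u$ for staying in place, in state $q'$;
\item	$x_{i,q'}\,(W_{a,p}\,\bar x\,\bar u)_{p\in Q}$ for moving to the $i$-th child, in state $q'$;
\item	$u_{q'}$ for moving to the parent, in state $q'$;
\item	$0$ for stopping.
\end{itemize}
Transitions that emit $\suc$ are wrapped in $\suc$.
At the root all $u_p$ are $\bot$.
A term representing a configuration unfolds in finitely many steps into the right side of the equation for that configuration.
So Lemma~\ref{lem:least} and Theorem~\ref{thm:main} give Item~2.

\paragraph{Cantor--Bendixson ranks.}
The rank of a space is the least ordinal at which its Cantor--Bendixson derivatives stabilize.
Call a node \emph{thin} if only countably many infinite branches pass through it.
This is MSO-definable, as it says that the full binary tree does not embed below the node.
A branch lies outside the perfect kernel exactly when it contains a thin node.
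So the rank $\xi$ of $T$ is the supremum of the ranks of the subtrees at thin nodes.

Choose a \emph{main} child of every thin inner node, in such a way that every infinite branch through a thin node eventually follows main children.
Such a choice exists: take a child whose subtree has the largest rank.
Indeed, below a sufficiently deep node of a given branch, all other branches disappear from the derivatives earlier than it does.
The requirement is expressible in MSO.
By effective selection~\cite{BCOS}, if a generated tree satisfies an MSO formula $\exists X\,\psi(X)$,
one can compute a scheme generating this tree with some witness $X$ recorded in the labels.
We may thus assume that thin nodes and main children are marked.

List the descendants of a thin node $v$ in preorder, visiting main children last.
An infinite descending sequence would give a branch that leaves the main child infinitely often.
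So this is a well-order, of some type $\alpha_v$.
Map an infinite branch through $v$ to the supremum of the positions of its nodes.
This is a homeomorphism onto the set of nonzero limit ordinals up to $\alpha_v$, since subtrees correspond to intervals.
The $\zeta$-th derivative of this set consists of the nonzero multiples of $\omega^{1+\zeta}$ up to $\alpha_v$.
Hence $\alpha_v\cdot\omega=\omega^{1+\xi_v}$, where $\xi_v$ is the rank of the subtree at $v$.

Now interpret a thin node as $1$ plus the sum of its children, with the main child last, and add the alternative $0$ as for frontiers.
Its value is then $\alpha_v$.
Interpret all other nodes as maxima.
At every maximal thin node apply the nonterminal $M$ with the rule $M\,x\to0\vee(x+M\,x)$, which multiplies by $\omega$.
The resulting value is $\omega^{1+\xi}$, or $-\infty$ if there are no thin nodes, in which case $\xi=0$.
This proves Item~3.

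\end{document}
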